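# A short proof of the welfare guarantee in Schelling segregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bullinger, Suksompong and Voudouris determined the social welfare that can be guaranteed to $n$ agents in Schelling's model, and showed that it can be attained in polynomial time. Their proof analyses a random assignment and then derandomizes it. We prove the same theorem by one direct construction: pair up the nodes as in the lightest round of a round-robin tournament, and colour each pair in the better of its two ways. The proof uses no probability, and the algorithm takes a linear number of arithmetic operations.

## 1. The theorem and previous work

A *Schelling instance* consists of $r$ red and $b$ blue agents, with $n=r+b\ge2$, and a connected simple graph $G=(V,E)$ with at least $n$ nodes. An *assignment* places the agents on distinct nodes. An agent's *utility* is the fraction of her neighbouring agents who have her colour, or $0$ if she has no neighbouring agents. The *welfare* of an assignment is the sum of the utilities. Define

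$$
g(n)=\begin{cases}\dfrac{n(n-2)}{2(n-1)}& \text{if $n$ is even},\\[2ex] \dfrac{n-1}{2}& \text{if $n$ is odd}.\end{cases}
$$

The main theorem of Bullinger, Suksompong and Voudouris is the following.

**Theorem** ([1, Theorems 3.1 and 3.2]). *Every Schelling instance with $n$ agents has an assignment of welfare at least $g(n)$, and one can be found in deterministic polynomial time. For every $n$, the bound $g(n)$ is best possible.*

The proof in [1] has two stages. The first computes the expected welfare of a uniformly random assignment and minimizes it over $r$ and $b$. The second turns this into an algorithm by the method of conditional expectations. I know of no simpler proof in the literature. The follow-up work of Deligkas, Eiben and Goldsmith [2] concerns the complexity of finding optimal assignments.

**What is new.** Section 2 proves existence and gives the algorithm in a single self-contained argument. The algorithm uses $O(|V|+|E|)$ arithmetic operations. The starting point is that both cases of $g(n)$ are one formula:

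$$
g(n)=\frac12\left(n-\frac nq\right),\qquad\text{where $q$ is the largest odd integer with } q\le n. \tag{1}
$$

This $q$ is the number of rounds in a round-robin tournament with $n$ players. The proof follows the formula: out of a total weight of $n$, we give up the lightest round and win half of the rest.

**Credit.** The round-robin schedule is classical. Splitting pairs greedily is a standard way to find large bisections; see Lee, Loh and Sudakov [3, Section 3]. Gerke, Gutin, Yeo and Zhou [4, Theorem 2.5] obtain a large bisection from the heaviest class of an edge colouring, and Alon [5] splits non-adjacent pairs to obtain a small one. The contribution here is to show that these tools give exactly $g(n)$, for all sizes of the two groups.

Two appendices contain supplementary results. Neither is used in the proof.

## 2. The proof

Assume $b\le r$. Keep only the first $n$ nodes reached by a breadth-first search of $G$. They induce a connected graph, in which each node $v$ has degree $d(v)\ge1$. We will occupy all of these nodes, so the task is to colour $b$ of them blue and the rest red.

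Give each edge $uv$ the weight $1/d(u)+1/d(v)$, and give non-adjacent pairs weight $0$. Thus every node spreads one unit of weight evenly over its edges, and its utility is the part that lands on monochromatic edges. Hence **the total weight is $n$, and the welfare is the weight of the monochromatic edges.**

**Step 1: choose light pairs.** Label $q$ of the nodes by the residues modulo $q$. If $n$ is even, label the remaining node $\infty$. Divide all pairs of nodes into $q$ *rounds*: put $\{u,v\}$ in round $u+v$ and $\{u,\infty\}$ in round $2u$, modulo $q$.

In round $c$, each residue $u$ is paired with $c-u$, unless $2u\equiv c$. Since $q$ is odd, there is exactly one such exception, and it is paired with $\infty$ if that node exists. So each round consists of $\lfloor n/2\rfloor\ge b$ disjoint pairs.

The lightest of the $q$ rounds has weight at most $n/q$. Take any $b$ of its pairs and call them *couples*.

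**Step 2: colour greedily.** Colour all nodes outside the couples red. Then take the couples one at a time, and give each one red node and one blue node. There are two ways to do this. Every edge from the current couple to a previously coloured node is monochromatic in exactly one of the two. Choose a way that makes at least half of the total weight of these edges monochromatic.

**The bound.** Exactly $b$ nodes are now blue. An edge that is not itself a couple either has both ends outside the couples, and so is monochromatic, or is considered exactly once in Step 2. These edges have total weight at least $n-n/q$. The welfare is therefore at least

$$
\frac12\left(n-\frac nq\right)=g(n).
$$

**Running time.** One pass over the edges gives the weights of all rounds, and Step 2 inspects each edge at most twice. Including the search, this takes $O(|V|+|E|)$ arithmetic operations. Every weight sum is a multiple of $1/(n-1)!$ and is at most $n$, so it has $O(n\log n)$ bits.

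**Tightness.** On the complete graph $K_n$, every assignment has welfare $\frac{r(r-1)+b(b-1)}{n-1}$. For $b=\lfloor n/2\rfloor$, the numerator is $n(n-2)/2$ when $n$ is even and $(n-1)^2/2$ when $n$ is odd. So the welfare is exactly $g(n)$. $\qquad\blacksquare$

## 3. Comparison with the original proof

The existence argument in [1] is already short, but it needs a second proof to become an algorithm. The numbers of red and blue agents are fixed, so the colours in a random assignment are dependent, and colouring one node changes the distribution at all uncoloured nodes. The second proof therefore maintains a conditional expectation by induction. To evaluate it, that proof conditions again on the colour of each node, and distinguishes cases according to whether the node and its neighbours have been coloured.

With couples, the colour counts are correct whatever choices are made. Each choice is then a comparison of two sums over edges to nodes already coloured, and no estimate of future welfare is needed. This removes the random assignment, the induction on conditional expectations, and the formulas for evaluating them. The minimization over $r$ and $b$ also disappears, since the argument uses only $b\le\lfloor n/2\rfloor$.

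The one added ingredient is the round-robin schedule, which also explains why $g(n)$ depends on the parity of $n$.

## Appendix A. The finer bound for unequal groups

The proof in [1] passes through the value

$$
\frac{r(r-1)+b(b-1)}{n-1}=n-\frac{2rb}{n-1},
$$

which exceeds $g(n)$ when $|r-b|>1$. This bound is not part of the theorem, and Section 2 does not give it. For completeness, here is a short deterministic way to attain it. It combines the averaging idea of [1] with greedy node deletion, as used for dense subgraphs in [6].

**Proposition A.** *An assignment of welfare at least $n-2rb/(n-1)$ can be found in polynomial time.*

*Proof.* Use the $n$ nodes and the weights of Section 2. We may assume $r\ge b$ and $r\ge2$, since the bound is $0$ for $r=b=1$. Let $D(v)$ be the total weight of the edges at $v$. For a set $S$ of at least $r$ nodes, put

$$
\Phi(S)=r\cdot(\text{average of $D$ over $S$})-r(r-1)\cdot(\text{average weight of a pair in $S$}).
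$$

For the set of all $n$ nodes, the two averages are $2$ and $2/(n-1)$, so $\Phi=2rb/(n-1)$. If $|S|=r$, then $\Phi(S)$ is the weight of the edges leaving $S$.

If $|S|>r$, then $\Phi(S)$ is the average of $\Phi(S\setminus\{v\})$ over $v\in S$, because all nodes of $S$ survive equally often, and so do all pairs. Hence some deletion does not increase $\Phi$, and we can find it by trying each node.

Start with all $n$ nodes and make $b$ such deletions. Colour the deleted nodes blue and the rest red. The red–blue edges then weigh at most $2rb/(n-1)$. $\qquad\blacksquare$

## Appendix B. Pareto optimality gives no constant guarantee

An assignment is *Pareto optimal* if no other assignment makes some agent better off and no agent worse off. The *price of Pareto optimality* is the worst-case ratio of the maximum welfare to the welfare of a Pareto optimal assignment.

For $n\ge3$, every Pareto optimal assignment has welfare at least $1/\sqrt n$ [1, Theorem 4.9]. It is conjectured in [1] that this improves to $n/(n-1)$ for $n\ge4$, and that the price is $\Theta(n)$. The following example, which appears to be new, refutes both conjectures.

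**Proposition B.** *For infinitely many $n$, some instance has a Pareto optimal assignment of welfare $O(n^{-1/6})$. By the Theorem, the price of Pareto optimality is $\Omega(n^{7/6})$ for these $n$.*

*Proof.* Let $p\ge13$ be prime, and put $b=p^2+2$ and $h=\lfloor p/6\rfloor$. Build a graph as follows.

- Take a clique $B$ consisting of the $p^2$ *points* of $\mathbb F_p^2$ and two further nodes $s,t$.
- Add a node for each of the $p^6$ *polynomials* $f$ of degree at most $5$ over $\mathbb F_p$, and join it to the $p$ points $(x,f(x))$.
- Join $s$ and $t$ to disjoint sets of $(h-1)(b-1)$ polynomials each.

Put blue agents on $B$ and red agents on all the polynomials, so that $n=p^6+p^2+2$. The red agents have utility $0$. The agents on $s$ and $t$ have utility $1/h\ge6/p$. Each point lies on $p^5$ polynomials, so its agent has utility

$$
\beta=\frac{b-1}{b-1+p^5}<\frac2{p^3}<\frac1h .
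$$

The welfare is $2/h+p^2\beta=O(1/p)=O(n^{-1/6})$.

Suppose there is a Pareto improvement, with blue set $B'$. Its welfare is larger, so $B'\ne B$, and hence $B'$ contains a polynomial.

Every blue agent still has utility at least $\beta$. On a point, this requires $b-1$ blue neighbours. So each point in $B'$ gives utility exactly $\beta$ and lies on every polynomial in $B'$. Consequently $B'$ contains at most $p$ points, and therefore at least $p^2-p>p$ polynomials. By interpolation, five distinct points lie on at most $p$ common polynomials of degree at most $5$. Thus $B'$ contains at most four points.

A polynomial in $B'$ now has at most five blue neighbours: four points and one of $s,t$. It gives utility at most $5/p<1/h$. The two agents who had utility $1/h$ must therefore occupy $s$ and $t$, and each needs $b-1$ blue neighbours. So both $s$ and $t$ are adjacent to every polynomial in $B'$. But no polynomial is adjacent to both, a contradiction. $\qquad\blacksquare$
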